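\documentclass[11pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark}{Remark}
\newtheorem*{remarks}{Remarks}
\numberwithin{equation}{section}

\newcommand\bQ{\mathbb{Q}}
\newcommand\bZ{\mathbb{Z}}
\newcommand\BB{\mathcal{B}}
\newcommand\MM{\mathcal{M}}
\newcommand\ee{\varepsilon}
\newcommand\Tr{\mathrm{Tr}}
\newcommand\Id{\mathrm{Id}}
\newcommand\AND{\quad\textrm{and}\quad}
\newcommand{\nm}[1]{|#1|_\infty}
\newcommand{\tp}[1]{{}^{t}\!#1}
\newcommand{\mir}[1]{\widetilde{#1}}

\title[Littlewood's conjecture and words of low complexity]{Littlewood's conjecture for continued fractions of low complexity}
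\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $u$ be a recurrent aperiodic word on a finite set of positive integers, with $p(n)$ factors of length $n$. We prove Littlewood's conjecture, with a power saving, for all pairs of continued fractions taken in the orbit closure of $u$, provided that $\liminf p(n)/n<8/7$. When the set of factors is closed under reversal, the condition $\liminf p(n)/n<2$ is enough. Allowing the value $2$ would imply the conjecture for the pair $(\sqrt2,\sqrt5)$. For two Sturmian continued fractions with the same slope and arbitrary intercepts, we show that $\liminf q^2\|q\alpha\|\|q\beta\|$ is finite, which is best possible. We also treat all episturmian words.
\end{abstract}

\maketitle

\section{Introduction}

Write $\|\cdot\|$ for the distance to the nearest integer. Littlewood's conjecture asserts that
\begin{equation}
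\label{eq:LC}
    \liminf_{q\rightarrow\infty}\; q\,\|q\alpha\|\,\|q\beta\|=0
\end{equation}
for all real numbers $\alpha,\beta$. This is easy unless both numbers have bounded partial quotients and $1,\alpha,\beta$ are linearly independent over $\bQ$. Cassels and Swinnerton-Dyer \cite{CSD} proved \eqref{eq:LC} for any two elements of a cubic field, and Peck \cite{Peck} gained a factor $\log q$ in that case. Pollington and Velani \cite{PV} showed that each badly approximable $\alpha$ satisfies \eqref{eq:LC} for a set of badly approximable $\beta$ of full dimension. Einsiedler, Katok and Lindenstrauss \cite{EKL} then proved that the set of exceptions has Hausdorff dimension zero. Their method yields \eqref{eq:LC} as soon as the number of blocks of length $n$ in the continued fraction of $\alpha$ grows exponentially \cite{Lin}. It gives no information when this number grows slowly. In that range, the $p$-adic version of the conjecture is known for all Sturmian and quasi-Sturmian continued fractions \cite{BBEK}.

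Explicit pairs satisfying \eqref{eq:LC} were constructed by de Mathan \cite{dM} when $\alpha$ is quadratic, and by Adamczewski and Bugeaud \cite{AB} for any badly approximable $\alpha$. The latter work is the closest to ours. There, $\beta$ is built by inserting in its continued fraction the mirror images of long prefixes of the continued fraction of $\alpha$. The same paper treats the pair $(\alpha,1/\alpha)$ when the expansion of $\alpha$ begins with arbitrarily long palindromes. In these results, the second number is made to fit the first one. Our goal is to prove \eqref{eq:LC} for \emph{every} pair taken in a given family of low complexity.

To each infinite word $x=x_0x_1\cdots$ on the positive integers we attach the number $\xi_x=[0;x_0,x_1,\dots]$. We say that two irrational numbers are \textsl{equivalent} if one is the image of the other under a fractional linear transformation with rational coefficients.

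\begin{definition}
Let $u$ be an infinite word on a finite alphabet. We denote by $p_u(n)$ the number of its factors of length $n$, and by $X(u)$ its orbit closure, that is, the set of infinite words all of whose factors occur in $u$. If the letters are positive integers, then $\BB(u)$ is the set of real numbers which are equivalent to $\xi_x$ for some $x\in X(u)$.
\end{definition}

All the elements of $\BB(u)$ are badly approximable. The word $u$ is \textsl{recurrent} if each of its factors occurs infinitely often, \textsl{aperiodic} if it is not eventually periodic, and \textsl{closed under reversal} if the mirror image of each factor is a factor. When $u$ is recurrent and aperiodic, $\BB(u)$ is uncountable. So, for a given $\alpha$, the numbers $1,\alpha,\beta$ are linearly independent for uncountably many $\beta\in\BB(u)$. Our main result is the following.

\begin{theorem}
\label{thm:main}
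Let $u$ be a recurrent aperiodic word on a finite set of positive integers. Suppose that one of the following conditions holds.
\begin{enumerate}[label=\rm(\alph*)]
    \item $\liminf_{n\rightarrow\infty} p_u(n)/n<8/7$.
    \item $\liminf_{n\rightarrow\infty} p_u(n)/n<2$ and $u$ is closed under reversal.
\end{enumerate}
Then there is $\kappa>0$ such that, for any $\alpha,\beta\in\BB(u)$, the inequality
\begin{equation}
\label{eq:power}
    q\,\|q\alpha\|\,\|q\beta\|\leq q^{-\kappa}
\end{equation}
has infinitely many solutions in positive integers $q$.
\end{theorem}

The constant $2$ is a natural barrier. In \S\ref{sub:example} we give a recurrent aperiodic word $u$, closed under reversal, with $\liminf p_u(n)/n\leq 2$ and $\sqrt2,\sqrt5\in\BB(u)$. To our knowledge, \eqref{eq:LC} is still open for this pair.

\medskip

The aperiodic words of least complexity are the \textsl{Sturmian} words, for which $p_u(n)=n+1$. The orbit closure of such a word consists of all Sturmian words with the same slope. More generally, an aperiodic word is \textsl{quasi-Sturmian} if $p_u(n)-n$ is bounded. For these words we obtain the exact order of approximation.

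\begin{theorem}
\label{thm:sturm}
Let $u$ be a quasi-Sturmian word on a finite set of positive integers, and let $\alpha,\beta\in\BB(u)$. There is $C>0$ such that
\[
    \max\big\{\|q\alpha\|,\|q\beta\|,\|q\alpha\beta\|\big\}\leq C/q
\]
for infinitely many positive integers $q$. In particular,
\[
    0<\liminf_{q\rightarrow\infty}\; q^2\,\|q\alpha\|\,\|q\beta\|<\infty .
\]
\end{theorem}

Let $\lambda_2(\xi)$ be the supremum of the $\lambda$ for which $\max\{\|q\xi\|,\|q\xi^2\|\}\leq q^{-\lambda}$ has infinitely many solutions. Taking $\alpha=\beta$, we get the next statement. Bugeaud and Laurent \cite{BL} proved it for characteristic Sturmian words.

\begin{corollary}
If the partial quotients of $\xi$ form a quasi-Sturmian word, then $\lambda_2(\xi)=1$.
\end{corollary}

Our last theorem makes no assumption on the complexity. It concerns words with many palindromic prefixes, a class studied by Fischler \cite{Fis}.

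\begin{theorem}
\label{thm:pal}
Let $u$ be an infinite word on a finite set of positive integers. Suppose that $u$ has palindromic prefixes of lengths $\ell_1<\ell_2<\cdots$, where $2\ell_n-\ell_{n+1}$ tends to $+\infty$. Then \eqref{eq:LC} holds for all $\alpha,\beta\in\BB(u)$. If moreover $\limsup \ell_{n+1}/\ell_n<2$, then the conclusion of Theorem~\ref{thm:main} holds.
\end{theorem}

\begin{corollary}
\label{cor:epi}
If $u$ is an episturmian word on a finite set of positive integers, for example an Arnoux--Rauzy word, then \eqref{eq:LC} holds for all $\alpha,\beta\in\BB(u)$.
\end{corollary}

Let us outline the proof of Theorem~\ref{thm:main}. We find long factors $\pi$ of $u$ with only two return words. The commutator of the two corresponding matrices provides a symmetric integer matrix, even if $u$ contains no long palindrome. This way of replacing palindromes comes from work of Roy \cite{Roy} and Po\"els \cite{Poels} on the approximation to a number and its square. The symmetric matrix gives a good common denominator for any two continued fractions which begin with $\pi$. We then transport it to the pair under study by adding or deleting prefixes. Either operation costs only the first power of the continuant of the prefix, so we may move in the cheaper direction. This halves the distance to be covered.

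\begin{remark}
These results are special cases of Littlewood's conjecture, and the method requires that both numbers come from the same word $u$. It does not settle the case of two Sturmian continued fractions with unrelated slopes, or written on different alphabets.
\end{remark}

Section~\ref{sec:notation} fixes the notation. Section~\ref{sec:comb} contains the combinatorial arguments, and Section~\ref{sec:matrices} the estimates for products of matrices. The theorems are proved in Section~\ref{sec:proofs}.

\section{Notation}
\label{sec:notation}

The length of a finite word $w$ is $|w|$ and its mirror image is $\mir w$. Positions in an infinite word are numbered from $0$. We write $\nm{\cdot}$ for the maximum of the absolute values of the entries of a vector or a matrix, and $\MM$ for the set of $2\times2$ integer matrices with non-zero determinant. For a real number $\alpha$ and a positive integer $a$, we set
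\[
    L(\alpha)=(\alpha,-1),\qquad
    \Phi(a)=\begin{pmatrix} a&1\\ 1&0\end{pmatrix}\AND
    J=\begin{pmatrix} 0&1\\ -1&0\end{pmatrix}.
\]
We extend $\Phi$ multiplicatively to finite words. The following facts belong to the elementary theory of continued fractions. The map $\Phi$ is injective. If $|w|=n$, and if $p_k/q_k$ are the convergents of $[0;w]$, then
\begin{equation}
\label{eq:Phi}
    \Phi(w)=\begin{pmatrix} q_n&q_{n-1}\\ p_n&p_{n-1}\end{pmatrix}
    \AND \Phi(\mir w)=\tp{\Phi(w)}.
\end{equation}
The \textsl{continuant} $K(w):=q_n=\nm{\Phi(w)}$ satisfies
\begin{equation}
\label{eq:K}
    K(v)K(w)\leq K(vw)\leq 2K(v)K(w)\AND K(w)\geq 2^{(|w|-1)/2}.
\end{equation}
Finally, for each infinite word $x$, we have
\begin{equation}
\label{eq:L}
    L(\xi_{wx})\,\Phi(w)=\eta\, L(\xi_x),\qquad\textrm{where}\quad \frac{1}{2K(w)}\leq|\eta|\leq\frac{1}{K(w)}.
\end{equation}
Indeed, $|\eta|=1/(q_n+q_{n-1}\xi_x)$. Note that $\nm{L(\xi_x)}=1$.

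\section{Combinatorics of words of low complexity}
\label{sec:comb}

\subsection{Factors with two return words}

Let $\pi$ be a factor of a recurrent word $u$. If $i<j$ are two consecutive positions at which $\pi$ occurs, then $u_i\cdots u_{j-1}$ is called a \textsl{return word} to $\pi$. Equivalently, $r$ is a return word if $r\pi$ is a factor of $u$ which contains $\pi$ exactly twice, as a prefix and as a suffix. The proof below uses the classical description of Rauzy graphs with a single branching (see \cite{AR}).

\begin{lemma}
\label{lem:return}
Let $u$ be a recurrent aperiodic word, and suppose that $\liminf p_u(n)/n<c<2$. Then $u$ has arbitrarily long factors $\pi$ with exactly two return words $r_1,r_2$, and with the following properties.
\begin{enumerate}[label=\rm(\roman*)]
    \item $|r_1|+|r_2|\leq c|\pi|$.
    \item $r_1r_2=\pi z_1$ and $r_2r_1=\pi z_2$, where $z_1,z_2$ are distinct factors of $u$.
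    \item If $u$ is closed under reversal, then $\pi$ is a palindrome. If in addition $|r_1|\neq|r_2|$, then $r_1\pi$ and $r_2\pi$ are palindromes.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $p=p_u$. This function is strictly increasing since $u$ is aperiodic, so that $c>1$. Choose $c'$ with $\liminf p(n)/n<c'<c$. The sequence $p(n)-c'n$ is not bounded below. Hence there are infinitely many $n$ with
\[
    p(n+1)-c'(n+1)<\min\{0,\,p(n)-c'n\}.
\]
For such an $n$, taken large enough, we have $p(n+1)=p(n)+1$ and $p(n+1)\leq cn$.

Consider the directed graph whose vertices are the factors of length $n$, and in which each factor of length $n+1$ is an edge from its prefix to its suffix. It is strongly connected because $u$ is recurrent, and it has one more edge than it has vertices. So one vertex $v^-$ has in-degree $2$, one vertex $v^+$ has out-degree $2$, and all the other in-degrees and out-degrees are equal to $1$. The graph is therefore the union of three paths with no common edge: a path $\gamma$ of length $k\geq0$ from $v^-$ to $v^+$, and two paths $\gamma_1,\gamma_2$ of positive lengths from $v^+$ to $v^-$. None of them has $v^-$ or $v^+$ as an interior vertex.

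Let $\pi$ be the word of length $n+k$ read along $\gamma$. A walk leaving $v^-$ must follow $\gamma$, so $\pi$ and $v^-$ occur at the same positions of $u$. Consequently $\pi$ has exactly two return words, and $r_i\pi$ is the word read along $\gamma\gamma_i\gamma$. We get (i) from
\[
    |r_1|+|r_2|=p(n+1)+k\leq c(n+k).
\]
The words $r_1\pi$ and $r_2\pi$ begin with $\pi$, followed by two different letters. The same is then true of $r_1r_2\pi$ and $r_2r_1\pi$. Thus $r_1r_2\neq r_2r_1$, and these two words are longer than $\pi$, since otherwise they would be equal prefixes of $\pi$. Both occur in $u$, because each of $r_1,r_2$ occurs infinitely often as a return word. This proves (ii).

Suppose that $u$ is closed under reversal. Then $v^-$ is the mirror image of $v^+$. So $\mir\pi$ is a factor of length $n+k$ which begins with $v^-$, and it is equal to $\pi$. It follows from the second description of return words that reversal permutes $r_1\pi$ and $r_2\pi$. It fixes both if their lengths differ.
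\end{proof}

\subsection{Mirror prefixes of Sturmian words}

In this subsection the alphabet is $\{a,b\}$. For a letter $c$, let $\tau_c$ be the morphism which fixes $c$ and sends the other letter $d$ to $cd$. Each Sturmian word has the same factors as a \textsl{characteristic} word $s$ (see \cite[Chapter~2]{Lot} and \cite{JP}). The word $s$ is recurrent, and there are letters $c_1,c_2,\dots$ and infinite words $s^{(n)}$ with
\[
    s^{(0)}=s\AND s^{(n)}=\tau_{c_{n+1}}(s^{(n+1)})\quad(n\geq0).
\]
Set $\mu_n=\tau_{c_1}\circ\cdots\circ\tau_{c_n}$, so that $s=\mu_n(s^{(n)})$. We recall a classical fact.

\begin{lemma}
\label{lem:central}
For each $n\geq0$, there is a palindrome $\pi_n$ such that $\mu_n(ab)=\pi_nab$, and such that $\pi_n$ is a prefix of $\mu_n(z)$ for every infinite word $z$.
\end{lemma}

\begin{proof}
The empty word has these properties for the identity morphism. Suppose that $w$ has them for a morphism $\mu$, and put $w'=\tau_c(w)c$. Then $w'$ is a palindrome and $\tau_c(wab)=w'ab$. Moreover $w'$ is a prefix of $\tau_c(wz)$ for every infinite word $z$. So $w'$ has the same properties for $\tau_c\circ\mu$, and we conclude by induction.
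\end{proof}

\begin{proposition}
\label{prop:mirror}
Let $x,y\in X(s)$. At least one of the following assertions is true.
\begin{enumerate}[label=\rm(\roman*)]
    \item There are arbitrarily long prefixes $v$ of $x$ such that $\mir v$ is a prefix of $y$.
    \item The word $s$ is a suffix of both $x$ and $y$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $\ell_n=|\pi_n|=|\mu_n(ab)|-2$ and $e_n=|\mu_n(c_{n+1})|$. If $c=c_{n+1}$ and $d$ is the other letter, then
\begin{equation}
\label{eq:mu}
    \mu_{n+1}(c)=\mu_n(c)\AND\mu_{n+1}(d)=\mu_n(c)\mu_n(d).
\end{equation}
In particular $\ell_{n+1}=\ell_n+e_n$. The equality $s=\mu_n(s^{(n)})$ cuts $s$ into blocks $\mu_n(a)$ and $\mu_n(b)$. We call their starting positions the cuts of level $n$.

Since $s$ is recurrent, $x$ is a limit of shifts of $s$ by integers tending to infinity. After a diagonal extraction, we may assume that these shifts converge to a two-sided word $\hat x$ extending $x$ and that, for each $n$, the shifted sets of cuts of level $n$ converge to a set $C_n\subseteq\bZ$. By Lemma~\ref{lem:central} and \eqref{eq:mu}, we have $C_{n+1}\subseteq C_n$ and
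\begin{itemize}
    \item the word $\pi_n$ occurs in $\hat x$ at each position of $C_n$;
    \item any $\ell_n+2$ consecutive integers include an element of $C_{n+1}$;
    \item if $i\in C_n\setminus C_{n+1}$, then $i-e_n\in C_{n+1}$.
\end{itemize}
Define $\hat y$ and $C'_n$ in the same way for $y$. Let $i_n$ and $j_n$ be the least non-negative elements of $C_n$ and $C'_n$. Both sequences are non-decreasing. If both are bounded, then they are eventually constant, and (ii) holds because $\pi_n$ tends to $s$.

Otherwise $i_n+j_n$ tends to infinity. By symmetry, we may suppose that $i_{n+1}>i_n$ for infinitely many $n$. For such an $n$, we have $i_n\notin C_{n+1}$. Hence $-g:=i_n-e_n$ belongs to $C_{n+1}$, and it is negative by the minimality of $i_n$. Let $-h$ be the largest negative element of $C'_{n+1}$. Then $h+j_{n+1}\leq\ell_n+2$, and so
\[
    \ell_{n+1}-g-h\geq i_n+j_{n+1}-2.
\]
The right-hand side tends to infinity. Let $v$ be obtained from $\pi_{n+1}$ by deleting its first $g$ letters and its last $h$ letters. Since $\pi_{n+1}$ occurs in $\hat x$ at position $-g$, the word $v$ is a prefix of $x$. Since $\pi_{n+1}$ is a palindrome and occurs in $\hat y$ at position $-h$, the word $\mir v$ is a prefix of $y$.
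\end{proof}

\begin{remark}
Suppose that $a,b$ are positive integers. Since $K(v)=K(\mir v)$, in case (i) the convergents of $\xi_x$ and $\xi_y$ have infinitely many denominators in common.
\end{remark}

\subsection{Words covered by palindromes}

\begin{lemma}
\label{lem:cover}
Let $u$ and $(\ell_n)_{n\geq1}$ be as in Theorem~\ref{thm:pal}. Denote by $\pi_n$ the prefix of length $\ell_n$ of $u$, and set $t_n=\min_{m\geq n}(2\ell_m-\ell_{m+1})$. If $t_n\geq1$, then each occurrence of $\pi_n$ in $u$ is followed by another one at distance at most $\ell_n-t_n+1$.
\end{lemma}

\begin{proof}
For $m\geq n$, the palindrome $\pi_{m+1}$ begins and ends with $\pi_m$, and these two occurrences overlap in at least $t_n$ positions. So any interval of $t_n$ positions in $\pi_{m+1}$ lies in one of them. By induction on $m$, any interval of $t_n$ positions in $u$ lies in an occurrence of $\pi_n$. Suppose that $\pi_n$ occurs at position $i$. An occurrence of $\pi_n$ containing the interval $[i+\ell_n-t_n+1,\,i+\ell_n]$ starts at a position $j$ with $i<j\leq i+\ell_n-t_n+1$.
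\end{proof}

\section{Estimates for products of matrices}
\label{sec:matrices}

From now on, the letters of $u$ belong to a finite set of positive integers.

\subsection{Growth of continuants}

The next lemma allows us to compare continuants by comparing lengths. For uniformly recurrent words, it also follows from Boshernitzan's theorem on unique ergodicity \cite{Bos}.

\begin{lemma}
\label{lem:growth}
Let $u$ be a recurrent aperiodic word with $\liminf p_u(n)/n<2$. There is $\theta>0$ such that $\log K(w)=\theta|w|+o(|w|)$ as the length of the factor $w$ of $u$ tends to infinity.
\end{lemma}

\begin{proof}
Let $\theta^-$ and $\theta^+$ be the lower and upper limits of $\log K(w)/|w|$. They are positive and finite by \eqref{eq:K}. Let $\pi$ be given by Lemma~\ref{lem:return}, with length $\ell$. Its return words have length at most $2\ell$. So, after deleting a prefix, we can write $u$ as $\pi w_1\pi w_2\cdots$ with $|w_i|\leq2\ell$ for each $i$.

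Fix $\ee>0$ and suppose that $\log K(\pi)\leq(\theta^+-\ee)\ell$. If $\ell$ is large enough, then, for each $i$,
\[
    \log\big(2K(\pi w_i)\big)\leq(\theta^+-\ee)\ell+\theta^+|w_i|+o(\ell)\leq(\theta^+-\ee/4)\,|\pi w_i|.
\]
For this fixed $\pi$, every factor of $u$ is a product of consecutive blocks $\pi w_i$, up to a prefix and a suffix of bounded lengths. By \eqref{eq:K} we obtain $\theta^+\leq\theta^+-\ee/4$, which is absurd. Hence $\log K(\pi)>(\theta^+-\ee)\ell$ when $\ell$ is large.

In the same way, the inequality $\log K(\pi)\geq(\theta^-+\ee)\ell$ with $\ell$ large would give $\log K(\pi w_i)\geq(\theta^-+\ee/4)|\pi w_i|$ for each $i$, and then $\theta^-\geq\theta^-+\ee/4$. We conclude that $\theta^+-\ee<\theta^-+\ee$ for each $\ee>0$.
\end{proof}

\subsection{Symmetric matrices attached to two words}

The matrix $S$ below is the one which underlies the constructions of \cite{Roy} and \cite[Section~3]{Poels}. Its expression as a commutator is taken from the second paper. We include the short proof.

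\begin{lemma}
\label{lem:sym}
Let $r_1,r_2$ be finite words with $r_1r_2\neq r_2r_1$. Set $A=\Phi(r_1)$, $B=\Phi(r_2)$ and $S=(AB-BA)J$. Then $S\in\MM$, and the matrices $S$, $AS$ and $BS$ are symmetric.
\end{lemma}

\begin{proof}
Put $D=AB-BA$. A matrix $MJ$ is symmetric if and only if $\Tr(M)=0$, and the matrices $D$, $AD$ and $BD$ have trace zero. It remains to show that $D$ is invertible. We have $D\neq0$ since $\Phi$ is injective. By the Cayley--Hamilton theorem,
\[
    DA+AD=A^2B-BA^2=\Tr(A)D,
\]
so the kernel of $D$ is stable under $A$. If $D$ were singular, then $A$ would have a rational eigenvector. Since $\det(A)=\pm1$, its eigenvalues would be $\pm1$. This is impossible, as $r_1$ is not empty and $K(r_1^k)$ grows exponentially with $k$.
\end{proof}

\subsection{Adding and deleting prefixes}

For $M\in\MM$ and real numbers $\alpha,\beta$, we define
\[
    \Pi(M;\alpha,\beta)=\nm{M}\cdot\nm{L(\alpha)M}\cdot\nm{L(\beta)\,\tp{M}}.
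\]
The link with Littlewood's conjecture is the following.

\begin{lemma}
\label{lem:basic}
Let $\alpha,\beta$ be irrational numbers.
\begin{enumerate}[label=\rm(\roman*)]
    \item If $M=(m_{ij})\in\MM$ satisfies $\Pi(M;\alpha,\beta)<1$, then $q=|m_{11}|$ is positive and $q\|q\alpha\|\|q\beta\|\leq\Pi(M;\alpha,\beta)$.
    \item Let $\alpha'$ be equivalent to $\alpha$ and $\beta'$ be equivalent to $\beta$. For each $M\in\MM$, there is $M'\in\MM$ such that each of the three factors of $\Pi(M';\alpha',\beta')$ is at most $C$ times the corresponding factor of $\Pi(M;\alpha,\beta)$, with $C$ independent of $M$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first coordinates of $L(\alpha)M$ and $L(\beta)\,\tp{M}$ are $m_{11}\alpha-m_{21}$ and $m_{11}\beta-m_{12}$. If $m_{11}=0$, then $m_{12}m_{21}\neq0$, and so $\Pi(M;\alpha,\beta)\geq1$. This gives (i). For (ii), choose $G,G'\in\MM$ such that $L(\alpha')G$ is proportional to $L(\alpha)$ and $L(\beta')G'$ is proportional to $L(\beta)$, and take $M'=GM\,\tp{G'}$.
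\end{proof}

\begin{definition}
Let $x,y$ be infinite words and let $H,E\geq1$. A matrix $M\in\MM$ is an \textsl{$(H,E)$-approximation} to $(x,y)$ if
\[
    \nm{M}\leq EH,\qquad \nm{L(\xi_x)M}\leq E/H\AND\nm{L(\xi_y)\,\tp{M}}\leq E/H.
\]
In this case $\Pi(M;\xi_x,\xi_y)\leq E^3/H$.
\end{definition}

\begin{lemma}
\label{lem:start}
Let $v$ be a finite word and let $T\in\MM$. If $\Phi(v)T$ is symmetric, then it is a $(K(v),2\nm{T})$-approximation to any pair of infinite words which both begin with $v$.
\end{lemma}

\begin{proof}
We have $\nm{\Phi(v)T}\leq2K(v)\nm{T}$. By \eqref{eq:L}, we also have $\nm{L(\xi_{vz})\Phi(v)T}\leq2\nm{T}/K(v)$ for every infinite word $z$.
\end{proof}

We now come to the main estimate. Transposition exchanges the roles of $x$ and $y$, so that an operation on the first word can equally be performed on the second one.

\begin{proposition}
\label{prop:move}
Suppose that $(x',y')$ has an $(H,E)$-approximation. Let $x,y$ be infinite words and let $w,w'$ be finite words such that
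\[
    (x=wx'\ \textrm{ or }\ x'=wx),\qquad(y=w'y'\ \textrm{ or }\ y'=w'y)\AND K(w)K(w')\leq H.
\]
Then there is $M\in\MM$ with
\[
    \nm{M}\leq4EH^2\AND\Pi(M;\xi_x,\xi_y)\leq64\,E^3\,\frac{K(w)K(w')}{H}.
\]
\end{proposition}

\begin{proof}
Write $K=K(w)$. We first describe the effect of a single operation.

\medskip

\noindent\textbf{Deleting a prefix.} Suppose that $x'=wx$ and $K\leq H$. Let $N$ be an $(H,E)$-approximation to $(x',y')$. We claim that $M=\Phi(w)^{-1}N$ is an $(H/K,2E)$-approximation to $(x,y')$. It belongs to $\MM$ since $\det\Phi(w)=\pm1$. By \eqref{eq:Phi}, each row of $\Phi(w)^{-1}$ is, up to sign, of the form
\[
    (p,-q)=q\,L(\xi_{x'})-(q\xi_{x'}-p,\,0),
\]
where $\tp{(q,p)}$ is a column of $\Phi(w)$. Here $0\leq q\leq K$, and $|q\xi_{x'}-p|\leq1/K$ by \eqref{eq:L}. Therefore
\[
    \nm{M}\leq K\,\nm{L(\xi_{x'})N}+\frac{\nm{N}}{K}\leq\frac{EK}{H}+\frac{EH}{K}\leq\frac{2EH}{K}.
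\]
Using \eqref{eq:L} again, we find $\nm{L(\xi_x)M}\leq2K\nm{L(\xi_{x'})N}\leq2EK/H$. Finally, $\nm{\Phi(w)^{-1}}=K$ gives $\nm{L(\xi_{y'})\,\tp{M}}\leq2EK/H$. This proves the claim.

\medskip

\noindent\textbf{Adding a prefix.} Suppose that $x=wx'$. Let $N\in\MM$ be arbitrary and put $M=\Phi(w)N$. For any real $\beta$, we have
\begin{gather*}
    \nm{M}\leq2K\nm{N},\qquad\nm{L(\xi_x)M}\leq K^{-1}\nm{L(\xi_{x'})N},\\
    \nm{L(\beta)\,\tp{M}}\leq2K\,\nm{L(\beta)\,\tp{N}}.
\end{gather*}
Thus $\Pi(M;\xi_x,\beta)\leq4K\,\Pi(N;\xi_{x'},\beta)$.

\medskip

To pass from $(x',y')$ to $(x,y)$, we perform the deletions, if any, before the additions. The hypothesis $K(w)K(w')\leq H$ ensures that each deletion is allowed. A deletion multiplies the bound $E^3/H$ by $8K$, and an addition multiplies our bound for $\Pi$ by $4K$, where $K$ is the continuant of the prefix concerned. Each operation multiplies our bound for the norm by at most $2K$. The result follows.
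\end{proof}

\section{Applications to Littlewood's conjecture}
\label{sec:proofs}

\subsection{Words of low complexity}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose $c>\liminf p_u(n)/n$, with $c<8/7$ under hypothesis (a) and $c<2$ under hypothesis (b). Let $x,y\in X(u)$ be such that $\alpha$ is equivalent to $\xi_x$ and $\beta$ is equivalent to $\xi_y$. Let $\pi,r_1,r_2,z_1,z_2$ be as in Lemma~\ref{lem:return}, where $\ell=|\pi|$ tends to infinity. By Lemma~\ref{lem:growth}, we have
\begin{equation}
\label{eq:theta}
    \log K(w)=\theta|w|+o(\ell)
\end{equation}
uniformly for the factors $w$ of $u$ with $|w|\leq3\ell$.

Under hypothesis (a), we set $T=(\Phi(z_1)-\Phi(z_2))J$. Then $\Phi(\pi)T$ is the matrix $S$ of Lemma~\ref{lem:sym}. Under hypothesis (b), we set $T=\Id$ and use Lemma~\ref{lem:return}(iii). In both situations $T\in\MM$ and $\Phi(\pi)T$ is symmetric. Moreover, if $|r_1|\neq|r_2|$, then $\Phi(r_1\pi)T$ and $\Phi(r_2\pi)T$ are symmetric. Put $E=2\nm{T}$. Since $|z_1|=|z_2|\leq(c-1)\ell$, we have
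\begin{equation}
\label{eq:E}
    \log E\leq(c-1)\theta\ell+o(\ell)\quad\textrm{under (a)},\qquad E=2\quad\textrm{under (b)}.
\end{equation}

The prefix of length $3\ell$ of $x$ occurs in $u$ beyond the first occurrence of $\pi$, and so it starts inside a return word $r\in\{r_1,r_2\}$. We can therefore write $r=PU$, in such a way that $x$ begins with $U\pi$. Then $Px$ begins with $r\pi$, and hence with $\pi$. Thus $x$ is obtained from a word beginning with $\pi$ in two ways: by adding the prefix $U$, or by deleting the prefix $P$. Similarly, we get a return word $r'=P'U'$ such that $y$ begins with $U'\pi$. We now choose three words $v,w,w'$.

\medskip

\noindent\textbf{First case.} Suppose that $|r|+|r'|\leq|r_1|+|r_2|$. We take $v=\pi$. We let $w$ be the shorter of $P$ and $U$, and $w'$ be the shorter of $P'$ and $U'$. Then $|w|+|w'|\leq c\ell/2$.

\medskip

\noindent\textbf{Second case.} Otherwise $r=r'$ and $|r_1|\neq|r_2|$. If $|U|+|U'|\leq|r|/2$, then we take $(v,w,w')=(\pi,U,U')$. If not, then $|P|+|P'|<3|r|/2$, and we take $(v,w,w')=(r\pi,P,P')$.

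\medskip

In every case the matrix $\Phi(v)T$ is symmetric, and the words $x,y$ are obtained from two words beginning with $v$ by adding or deleting the prefixes $w,w'$. Since $|r|\leq c\ell$, we also have
\[
    |w|+|w'|-|v|\leq(c/2-1)\ell.
\]
Set $H=K(v)$. By \eqref{eq:theta}, we get
\[
    \log\big(K(w)K(w')/H\big)\leq(c/2-1)\theta\ell+o(\ell),
\]
which is negative for $\ell$ large. So Lemma~\ref{lem:start} and Proposition~\ref{prop:move} apply. Together with \eqref{eq:E} and $|v|\leq3\ell$, they provide $M\in\MM$ with
\[
    \log\nm{M}\leq7\theta\ell+o(\ell)\AND\log\Pi(M;\xi_x,\xi_y)\leq-\delta\theta\ell+o(\ell),
\]
where $\delta=4-7c/2$ under (a), and $\delta=1-c/2$ under (b). By our choice of $c$, we have $\delta>0$.

By Lemma~\ref{lem:basic}, for $\ell$ large there is a positive integer $q\leq e^{7\theta\ell+o(\ell)}$ with
\[
    q\,\|q\alpha\|\,\|q\beta\|\leq e^{-\delta\theta\ell+o(\ell)}.
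\]
It satisfies \eqref{eq:power} with $\kappa=\delta/8$. Since $\alpha$ and $\beta$ are irrational, $q$ tends to infinity with $\ell$.
\end{proof}

\subsection{Quasi-Sturmian words}

We use a theorem of Cassaigne \cite{Cas}: each quasi-Sturmian word can be written as $w f(s')$, where $w$ is a finite word, $s'$ is a Sturmian word on $\{a,b\}$, and $f$ is a morphism with $f(ab)\neq f(ba)$.

\begin{proof}[Proof of Theorem~\ref{thm:sturm}]
Write $u=wf(s')$ as above, and let $s$ be the characteristic word which has the same factors as $s'$. Each sufficiently far shift of $u$ consists of a suffix of $f(a)$ or $f(b)$, followed by the image under $f$ of a shift of $s'$. By compactness, each element of $X(u)$ thus ends with $f(x)$ for some $x\in X(s)$. So $\alpha$ and $\beta$ are equivalent to $\xi_{f(x)}$ and $\xi_{f(y)}$, with $x,y\in X(s)$.

We may assume that assertion (i) of Proposition~\ref{prop:mirror} holds. Indeed, if (ii) holds, then we can replace both $x$ and $y$ with $s$, which begins with the palindromes $\pi_n$. Let $v$ be a long prefix of $x$ such that $\mir v$ is a prefix of $y$.

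Let $A,B,S$ be given by Lemma~\ref{lem:sym} for the words $f(a)$ and $f(b)$. We have $S\,\tp{A}=AS$ and $S\,\tp{B}=BS$. Consequently, the matrix $M=\Phi(f(v))S$ satisfies
\[
    \tp{M}=\Phi(f(\mir v))S.
\]
As $S$ is fixed and invertible, both $K(f(v))$ and $K(f(\mir v))$ are within a constant factor of $H:=\nm{M}$. By \eqref{eq:L}, the vectors $L(\xi_{f(x)})M$ and $L(\xi_{f(y)})\,\tp{M}$ have norm $\ll1/H$. Lemma~\ref{lem:basic}(ii) then gives $M'=(m_{ij})\in\MM$ with
\[
    \nm{M'}\ll H,\qquad\nm{L(\alpha)M'}\ll1/H\AND\nm{L(\beta)\,\tp{M'}}\ll1/H.
\]
For $H$ large, $q=|m_{11}|$ is positive by Lemma~\ref{lem:basic}(i), and $\|q\alpha\|$ and $\|q\beta\|$ are $\ll1/H\ll1/q$. The same bound holds for $\|q\alpha\beta\|$, because
\[
    m_{11}\alpha\beta-m_{22}=\alpha(m_{11}\beta-m_{12})+(m_{12}\alpha-m_{22}).
\]
As before, $q$ tends to infinity with $H$. Finally, the lower limit in the theorem is positive since $\alpha$ and $\beta$ are badly approximable.
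\end{proof}

\subsection{Words with many palindromic prefixes}

\begin{proof}[Proof of Theorem~\ref{thm:pal}]
We keep the notation of Lemma~\ref{lem:cover}. Take $n$ large and write $\pi=\pi_n$. Let $x\in X(u)$. Its prefix of length $2\ell_n$ occurs in $u$, and $u$ begins with $\pi$. Hence there is a return word $r=PU$ to $\pi$ such that $x$ begins with $U\pi$. By Lemma~\ref{lem:cover}, we have $\pi=rz$ with $|z|\geq t_n-1$. Let $w$ be the one of $P$ and $U$ which has the smaller continuant. By \eqref{eq:K},
\[
    K(w)^2\leq K(r)\leq K(\pi)/K(z)\leq2^{1-t_n/2}K(\pi).
\]
Define $w'$ in the same way for $y\in X(u)$. We apply Lemma~\ref{lem:start} with $v=\pi$ and $T=\Id$, and then Proposition~\ref{prop:move}. This gives $M\in\MM$ with
\[
    \nm{M}\leq8K(\pi)^2\AND\Pi(M;\xi_x,\xi_y)\leq2^{10-t_n/2}.
\]
Since $t_n$ tends to infinity, Lemma~\ref{lem:basic} yields \eqref{eq:LC}. If $\limsup\ell_{n+1}/\ell_n<2$, then $t_n\gg\ell_n\gg\log K(\pi)$, and we obtain \eqref{eq:power} for some $\kappa>0$ which depends only on $u$.
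\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:epi}]
An episturmian word has the same factors as a standard episturmian word, so we may assume that $u$ is standard. Its palindromic prefixes $\pi_0,\pi_1,\dots$ are then governed by a sequence of letters $(c_n)_{n\geq1}$ as follows \cite{JP}. If $c_{n+1}$ has already appeared, and if $m<n$ is the largest index with $c_{m+1}=c_{n+1}$, then $|\pi_{n+1}|=2|\pi_n|-|\pi_m|$. The alphabet being finite, this applies to each large $n$. Different values of $n$ give different values of $m$, so that $|\pi_m|$ tends to infinity with $n$. Hence Theorem~\ref{thm:pal} applies.
\end{proof}

\subsection{The constant $2$}
\label{sub:example}

We end with the example announced in the introduction. Words of this kind are familiar in the study of recurrent words which are not uniformly recurrent (see \cite{OP}). Let $W_0$ be the word $12$ and, for $k\geq0$, define
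\[
    N_k=(k+1)|W_k|\AND W_{k+1}=W_k\,2^{N_k}\,\mir{W_k}\,1^{N_k}\,W_k,
\]
where the exponents denote repetitions of a letter. The limit $u$ of the words $W_k$ is recurrent, aperiodic and closed under reversal. For each $k$, it consists of alternating copies of $W_k$ and $\mir{W_k}$. Each copy of $W_k$ is followed by a run of at least $N_k$ letters $2$, and each copy of $\mir{W_k}$ by a run of at least $N_k$ letters $1$. So every factor of length $N_k$ occurs in $1^{N_k}W_k2^{N_k}$ or in its mirror image, and
\[
    p_u(N_k)\leq2(N_k+|W_k|+1)=(2+o(1))N_k.
\]
On the other hand, $X(u)$ contains the two constant words. They correspond to $(\sqrt5-1)/2$ and $\sqrt2-1$, and therefore $\sqrt5$ and $\sqrt2$ belong to $\BB(u)$.

\end{document}
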